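\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\den}{\operatorname{den}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }

\title[A power saving for Pythagorean pairs]{A power saving for Pythagorean pairs in boxes of prime powers}
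\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the $N^N$ integers composed of the first $N$ primes with every exponent less than $N$. Let $f(N)$ be the greatest number of them that can be chosen without including both legs of an integer right triangle. We show that
\[
 N^{N-1}\log\log N\ll f(N)\ll N^{N-10^{-7}}.
\]
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History and motivations}

The partition regularity of $x^2+y^2=z^2$ is a question of Erd\H{o}s and Graham. Heule, Kullmann and Marek \cite{HKM} settled the case of two colours by computer. Frantzikinakis and Host \cite{FH} attacked such equations through the Gowers uniformity of multiplicative functions, and they singled out the problem in which only the two legs must share a colour. Frantzikinakis, Klurman and Moreira \cite{FKM} solved that problem. They showed, more strongly, that a pair of legs occurs in every set of positive multiplicative density.

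Xiao \cite{Xiao} made this density theorem quantitative in boxes of prime powers, saving a small power of $\log\log N$. In a second paper \cite{XiaoLower}, Xiao used quadratic nonresidues to construct large sets with no pair of legs. The two results leave open whether the extremal density decays polynomially. We prove that it does.

The proof works with Pythagorean triangles whose legs have only polylogarithmically large prime factors. In this range of smoothness, the equation $a+b=c$ was treated by Lagarias and Soundararajan \cite{LS} under the generalized Riemann hypothesis, and by Harper \cite{Harper} without it. We need the four forms $m-n,m+n,m,n$, which the linear circle method does not control. Matthiesen and Wang \cite{MW} treated such systems for considerably larger smoothness bounds.

\subsection{Prime boxes and the main result}

Write $p_1<p_2<\cdots$ for the primes. We allow the number of primes and the range of exponents to vary separately, and put
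\[
 \Phi_{N,E}=\Big\{\prod_{i=1}^Np_i^{a_i}:a_i\in\{0,1,\ldots,E-1\}\Big\}.
\]
A set is \emph{admissible} if $a^2+b^2$ is never a square for distinct elements $a,b$ of it. Let $f(N,E)$ be the largest size of an admissible subset of $\Phi_{N,E}$, and let $f(N)=f(N,N)$. The theorems of \cite{XiaoLower,Xiao} state that
\[
 N^{N-1}\log\log\log N\ll f(N)\ll N^N(\log\log N)^{-1/1296}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that, for all integers $N\ge N_0$ and $E\ge1$,
\[
 \frac1E+\frac{\log\log N}{N}\ll\frac{f(N,E)}{E^N}\ll\min(N,E)^{-10^{-7}}.
\]
In particular,
\[
 N^{N-1}\log\log N\ll f(N)\ll N^{N-10^{-7}}.
\]
\end{theorem}

Thus density $\delta$ in $\Phi_{N,N}$ forces a pair of legs once $N\ge C\delta^{-10^7}$. The threshold in \cite{Xiao} is doubly exponential in $1/\delta$. By the lower bound, a polynomial threshold is best possible apart from its exponent. We have not optimized the number $10^{-7}$, and we do not determine the true exponent.

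One deep result is used: OpenAI's theorem \cite{OAI1,OAI2} that Dirichlet $L$-functions have no zeros with real part greater than $11/12$. It is stated as Theorem~\ref{thm:zero} and enters only through Lemma~\ref{lem:primes}. The other external inputs are classical. No inverse theorem for the Gowers norms is needed.

\subsection{Notation}

We use $[x]=\{1,\ldots,\lfloor x\rfloor\}$, $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The distance from $t$ to $\Z$ is $\|t\|$, and $\den\xi$ is the order of $\xi\in\Q/\Z$. For finitely supported $h:\Z^d\to\C$, put $\widehat h(\theta)=\sum_nh(n)e(-n\cdot\theta)$. Arithmetic functions vanish off the positive integers, and $*$ is Dirichlet convolution. The functions $\varphi,\tau,\Omega$ have their usual meanings.

The class $\M$ consists of the homomorphisms from $\Q_{>0}$ to the unit circle. A primitive character $\psi$ has conductor $q_\psi$, and the constant function $1$ counts as primitive. Implied constants and $c>0$ are absolute, and $c$ may change from line to line.

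\section{Proof outline}

\subsection{Fourier transfer}

Following \cite{Xiao}, call $r\in\Q_{>0}$ a \emph{Pythagorean ratio} if $1+r^2$ is a rational square. Examples are
\[
 R(m,n)=\frac{m^2-n^2}{2mn}\qquad(m>n>0).
\]
We construct a probability measure $\mu$ on these ratios such that
\begin{equation}\label{eq:goal}
 \Re\sum_r\mu(r)g(r)\ge-\delta\qquad(g\in\M).
\end{equation}
This is a multiplicative form of the van der Corput property of Kamae and Mend\`es France \cite{KMF}. It bounds $f(N)$ when multiplication by the ratios nearly preserves the box.

In \cite{Xiao}, that is arranged by keeping numerators and denominators below $N$. Such ratios cannot give a power saving. Indeed, a Pythagorean ratio has nonzero $2$-adic valuation, so the integers whose valuation is a multiple of $\lceil2\log N\rceil$ avoid all of these ratios. We therefore use ratios of exponential height that have only small prime factors.

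\subsection{Products of primes}

Take $T$ of size $1/\delta$. We use the ratios $R(m,Q_jn)$ in which each of
\[
 m-Q_jn,\qquad m+Q_jn,\qquad m,\qquad n
\]
is a product of $k$ primes from $(y/2,y]$. Here $k$ and $y$ are fixed powers of $T$, and $2Q_j$ runs through $T$ terms of a geometric progression. Averaging over a highly divisible dilation $Q_j$ is an idea of \cite{FKM}.

The mean of $g(n)\overline{\psi(n)}n^{-it}$ over these products is the $k$th power of a mean over primes. Consequently at most one character $\psi$ matters, and only on one short interval of $t$. This is a form of the familiar repulsion between characters; compare \cite{BGS}. The surviving mean appears twice with a conjugate and twice without, so it contributes a nonnegative factor. A single scale then suffices for every $g$. The remaining phases are handled by two devices from \cite{Xiao}: Fej\'er weights in $j$, and a real weight with nonnegative Mellin transform.

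\subsection{The four-form inequality}

The products have density about $k^{-k}$ among integers of size $y^k$. To replace them by a major arc model, we must save a fixed power of that size. Lemma~\ref{lem:four} does this by exploiting a factorization $ab$ of one of the four forms. Its proof uses the additive quadruples of Gowers \cite{Gowers}, and it is in the spirit of the degree lowering of Peluse and Prendiville \cite{PP}. Manners \cite{Manners} obtained polynomial control by linear Fourier coefficients for related systems, with an exponent depending on the coefficients of the forms. Averaging over $a$ gives us an absolute exponent.

\subsection{Reading guide}

Section~\ref{sec:transfer} contains three tools that do not depend on the construction. Section~\ref{sec:weights} defines the weights and estimates the local factors. Section~\ref{sec:conc} isolates the dominant character and builds the model. Section~\ref{sec:average} combines these results into an asymptotic formula, Theorem~\ref{thm:asymp}. A reader willing to assume that formula can pass from Section~\ref{sub:weights} directly to Section~\ref{sec:proof}.

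\section{Fourier transfer}\label{sec:transfer}

\subsection{A four-form inequality}

\begin{lemma}\label{lem:four}
Let $A,B,L$ be positive integers with $B\ge A^3$. Let $\beta,f_1,f_2,f_3:\Z\to\C$ have modulus at most one. Suppose that each $f_i$ is supported on at most $L$ points, that $\beta$ is supported in $[B]$, and that $\|\widehat\beta\|_\infty\le\eta B$. Then
\[
 \sum_{a\in[A]}\Big|\sum_{b,x}\beta(b)f_1(x-ab)f_2(x)f_3(x+ab)\Big|
 \ll ABL\,\big(A^{-1}+A^{25}\eta^2\big)^{1/16}.
\]
\end{lemma}

\begin{proof}
Write $\int_x$ for $L^{-1}\sum_{x\in\Z}$, so that $\int_x|f_i|^2\le\int_x|f_i|\le1$. Let $\Delta$ be the left side divided by $ABL$.

\step1{Remove $f_2$}
Put $\gamma_h(b)=\beta(b+h)\overline{\beta(b)}$ and
\[
 u_{a,h}(x)=\frac1B\sum_b\gamma_h(b)f_1(x-2ab-ah)\overline{f_1(x-2ab)}.
\]
Apply Cauchy--Schwarz in $(a,x)$, expand the square, and replace $x$ by $x-ab$. This gives
\[
 \Delta^2\le\frac1B\sum_{|h|<B}|S_h|,\qquad
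 S_h=\int_x\overline{f_3(x)}\,\frac1A\sum_{a\in[A]}f_3(x+ah)u_{a,h}(x).
\]
By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \Delta^{16}\ll\frac1B\sum_{|h|<B}|S_h|^8.
\end{equation}

\step2{Remove $f_3$}
Fix $h$. Write $u_a=u_{a,h}$ for $a\in[A]$, and $u_a=0$ otherwise. Cauchy--Schwarz in $x$, followed by the substitution $x\mapsto x-ah$, gives
\[
 |S_h|^2\le\frac1A\sum_{|d|<A}\int_xf_3(x+dh)\overline{f_3(x)}\,
 \frac1A\sum_a(u_{a+d}\overline{u_a})(x-ah).
\]
Another application, in $(d,x)$, gives
\[
 |S_h|^4\le\frac2{A^3}\sum_{d,a,a'}\int_x
 (u_{a+d}\overline{u_a})(x-ah)\,(\overline{u_{a'+d}}u_{a'})(x-a'h).
\]
Call the last integral $J(\vec a)$, where $\vec a=(a+d,a',a,a'+d)$. We may restrict $\vec a$ to
\[
 \mathcal A=\{\vec a\in[A]^4:a_1+a_2=a_3+a_4\}.
\]
Since $|\mathcal A|\le A^3$, we have
\begin{equation}\label{eq:SJ}
 |S_h|^8\le4A^{-3}\sum_{\vec a\in\mathcal A}|J(\vec a)|^2.
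\end{equation}

\step3{Remove $f_1$}
Expanding the four functions $u_{a_i}$ gives $J(\vec a)=B^{-4}\sum_{\vec b\in\Z^4}\Gamma(\vec b)\Theta(\vec b)$, where
\[
 \Gamma(\vec b)=\gamma_h(b_1)\gamma_h(b_2)\overline{\gamma_h(b_3)\gamma_h(b_4)},\qquad
 \Theta(\vec b)=\int_x\prod_{i=1}^4\phi_i(x-2a_ib_i).
\]
The functions $\phi_i$ do not depend on $\vec b$. Each has modulus at most one and is supported on at most $L$ points, so $|\Theta|\le1$.

Define $\vec z=\vec z(\vec a)$ by $z_i=\prod_{j\ne i}a_j$. The four products $a_iz_i$ are equal. Translating $x$ therefore shows that $\Theta(\vec b+\vec z)=\Theta(\vec b)$. With $V=\lfloor B/A^3\rfloor$, we may thus replace $\Gamma(\vec b)$ by $\E_{v\in[V]}\Gamma(\vec b+v\vec z)$, which is supported in $(-B,B]^4$. Cauchy--Schwarz and Parseval give
\begin{equation}\label{eq:J}
 |J(\vec a)|^2\le16\int_{\T^4}\big|\E_{v\in[V]}e(v\vec z\cdot\vec\theta)\big|^2\,d\sigma(\vec\theta),
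 \qquad d\sigma=B^{-4}|\widehat\Gamma(\vec\theta)|^2\,d\vec\theta.
\end{equation}
The measure $\sigma$ has mass at most one. Its first marginal is at most $B^{-1}|\widehat{\gamma_h}(\theta_1)|^2d\theta_1$.

\step4{Locate the contributing frequencies}
Fix $\vec\theta$, and call $\vec a\in\mathcal A$ resonant if $\|\vec z(\vec a)\cdot\vec\theta\|\le A/V$. For any other $\vec a$, the integrand in \eqref{eq:J} is at most $A^{-2}$.

Suppose first that the vectors $\vec z(\vec a)$ with $\vec a$ resonant do not span $\R^4$. Then they satisfy a relation $\sum_ic_iz_i=0$ with some $c_i\ne0$. After substituting $a_4=a_1+a_2-a_3$, this is a cubic equation in $a_1,a_2,a_3$. It is not an identity, since on the plane $a_i=0$ it reduces to $c_i\prod_{j\ne i}a_j=0$. Hence at most $3A^2$ tuples are resonant.

Otherwise, choose four independent such vectors and apply Cramer's rule. Their entries lie in $[A^3]$, so the absolute value $q$ of their determinant satisfies
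\[
 1\le q\le24A^{12},\qquad\|q\theta_1\|\le24A^{10}/V\le48A^{13}/B.
\]
Let $\mathfrak M$ be the set of $\theta_1\in\T$ for which such an integer $q$ exists. It does not depend on $h$, and its measure is $O(A^{25}/B)$. From \eqref{eq:SJ} and \eqref{eq:J},
\[
 |S_h|^8\ll A^{-1}+\frac1B\int_{\mathfrak M}|\widehat{\gamma_h}(\theta)|^2\,d\theta.
\]
Finally, Parseval in $h$ shows that, for every $\theta$,
\[
 \sum_h|\widehat{\gamma_h}(\theta)|^2
 =\int_\T|\widehat\beta(\xi)|^2|\widehat\beta(\xi-\theta)|^2\,d\xi\le\eta^2B^3.
\]
Inserting these bounds in \eqref{eq:holder} gives $\Delta^{16}\ll A^{-1}+A^{25}\eta^2$.
\end{proof}

\subsection{Transfer to the exponent box}

The next statement adapts \cite[Proposition~3.3]{Xiao}. The hypothesis on height is replaced by one on prime factors.

\begin{proposition}\label{prop:transfer}
Let $\mu$ be a finitely supported probability measure on Pythagorean ratios that satisfies \eqref{eq:goal}. Suppose that every $r$ in its support is composed of $p_1,\ldots,p_N$ and has $\sum_p|v_p(r)|\le H$. Then
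\[
 f(N,E)/E^N\le\delta+\sqrt{H/E}.
\]
\end{proposition}

\begin{proof}
Identify $\Phi_{N,E}$ with $(\Z/E\Z)^N$ through exponent vectors. Let $h$ be the indicator of an admissible set of density $\rho$, and let $d(r)$ be the exponent vector of $r$. Consider
\[
 \mathcal C=\sum_r\mu(r)\,\E_xh(x)h(x-d(r)).
\]
If $a/b=r$ with $a,b$ positive integers, then $a\ne b$, and $a^2+b^2=b^2(1+r^2)$ is a square. So $x$ can contribute only if subtracting $d(r)$ wraps around in some coordinate. Hence $\mathcal C\le H/E$.

For each frequency $\xi$, the map $r\mapsto e(\xi\cdot d(r)/E)$ extends to a member of $\M$. The zero frequency contributes $\rho^2$ to the Fourier expansion of $\mathcal C$. By Parseval and \eqref{eq:goal}, the others contribute at least $-\delta\rho$. Thus $\rho^2-\delta\rho\le H/E$, which gives the claim.
\end{proof}

\subsection{Prime estimates}

\begin{theorem}[OpenAI \cite{OAI1,OAI2}]\label{thm:zero}
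For every Dirichlet character $\chi$, the function $L(s,\chi)$ has no zero with $\Re s>11/12$.
\end{theorem}

This is the statement of \cite{OAI2}. The stronger statement with $7/8$ is proved in \cite{OAI1}; see also \cite[Corollary~14.1]{Liu}.

\begin{lemma}\label{lem:primes}
For every character $\chi$ modulo $q$, every real $t$ and every $x\ge2$,
\[
 \sum_{p\le x}\chi(p)p^{it}\log p
 =\ind_{\chi\ \mathrm{principal}}\,\frac{x^{1+it}}{1+it}
 +O\big(x^{0.93}\log(q(2+|t|))\big).
\]
\end{lemma}

\begin{proof}
The half-plane $\Re s\ge0.92$ lies at a fixed distance from all zeros. The partial fraction formula and the count of zeros in a unit strip \cite[Chapters~15--16]{Davenport} therefore give
\[
 \frac{L'}{L}(s,\chi)+\frac{\ind_{\chi\ \mathrm{principal}}}{s-1}\ll\log(q(2+|\Im s|))
\]
there. For imprimitive $\chi$, the missing Euler factors contribute $O(\log q)$. Apply Perron's formula to $-(L'/L)(s-it,\chi)$, truncated at a height in $[x,x+3]$ that differs from $|t|$ by at least one. Move the contour to $\Re s=0.92$. The possible pole gives the main term. If it lies outside the contour, that term is $O(1)$. The remaining integrals, the truncation error and the higher prime powers contribute $O(x^{0.92}\log x\log(q(x+|t|)))$.
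\end{proof}

\section{Weighted Pythagorean ratios}\label{sec:weights}

\subsection{Weights}\label{sub:weights}

Let $T$ be a sufficiently large multiple of $10$. The notation $o(1)$ refers to $T\to\infty$, uniformly in $g\in\M$. Set
\begin{gather*}
 k=T^{10},\qquad y=T^{10^7},\qquad k_0=k/10^4,\qquad k_1=k-k_0,\qquad K=3k\log y,\\
 A=y^{k_0},\qquad B=y^{k_1},\qquad Y=AB=A^{10^4},\qquad D=A^{27},\qquad U=A^{54},\\
 W=\prod_{p\le T^3}p,\qquad Q_j=\tfrac12(2W)^j\quad(1\le j\le T).
\end{gather*}
Then $k_1$ is even, $W\mid Q_j$, and $\log Q_j\ll T^4$. Since $\log A=10^3k\log T$, we have
\begin{equation}\label{eq:sizes}
 K^k=A^{1/100+o(1)},\qquad 2^k,\ W,\ Q_j,\ \max_{n\le2Y}\tau(n)\le A^{o(1)},\qquad
 \max_{q\le Y}\frac q{\varphi(q)}\ll\log T.
\end{equation}

Let $\mathcal P$ be the set of primes in $(y/2,y]$. Let $\bp,\bp_1,\ldots,\bp_k$ be independent random elements of $\mathcal P$, each equal to $p$ with probability $\nu(p)$ proportional to $\log p$. Then $p\nu(p)\le3\log y$. By Lemma~\ref{lem:primes}, if $\chi$ has modulus at most $Y$ and $|t|\le2Y$, then
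\begin{equation}\label{eq:orth}
 |\E\,\chi(\bp)\bp^{it}|=\ind_{\chi\ \mathrm{principal}}\,\mathcal E(t)+O(y^{-1/15}),
 \qquad\mathcal E(t)=\Big|2\int_{1/2}^1u^{it}\,du\Big|.
\end{equation}
Note that $\mathcal E(t)\le1-c\min(1,t^2)$ and $\mathcal E(t)\le3/|t|$.

Put $\ba=\bp_1\cdots\bp_{k_0}$, $\bb=\bp_{k_0+1}\cdots\bp_k$ and $\bn=\ba\bb$. For $g\in\M$, define
\[
 F_g(n)=ng(n)\Pp(\bn=n),\qquad\alpha(a)=ag(a)\Pp(\ba=a),\qquad\beta(b)=bg(b)\Pp(\bb=b).
\]
A product of $h$ primes arises from at most $h!$ ordered tuples. Hence
\begin{equation}\label{eq:sup}
 F_g=\alpha*\beta,\qquad|F_g|\le K^k,\qquad|\alpha|\le K^{k_0},\qquad|\beta|\le K^{k_1}.
\end{equation}

We smooth on the logarithmic scale with the probability density
\[
 \kappa(u)=U\max(0,1-U|u|)=\frac1{2\pi}\int_\R\widetilde\kappa(t)e^{itu}\,dt,
 \qquad\widetilde\kappa(t)=\Big(\frac{\sin(t/2U)}{t/2U}\Big)^2.
\]
Let $P_g(x)=\E\,g(\bn)\kappa(\log(x/\bn))$. The function $u\mapsto P_1(e^u)$ is a probability density of variance at most $k$. By Chebyshev's inequality, we can fix $X$, independent of $g$, with
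\begin{equation}\label{eq:X}
 P_1(X)\ge k^{-1/2}/6.
\end{equation}
Necessarily $2^{-k-1}Y\le X\le2Y$.

The map $(u,v)\mapsto(v,\log R(u,v))$ is a diffeomorphism from $\{u>v>0\}$ onto $(0,\infty)\times\R$. Fix a probability density $w\in C_c^\infty(\{u>v>0\})$ under which $\log R(u,v)$ is distributed as the difference of two independent, identically distributed variables. For instance, take a product density in the coordinates $(v,\log R)$. Then
\begin{equation}\label{eq:omega}
 \omega(t):=\iint w(u,v)R(u,v)^{it}\,du\,dv\in[0,1]\qquad(t\in\R).
\end{equation}
The averages that we shall evaluate are
\[
 \Lambda_j(f_1,f_2,f_3,f_4)=\frac{Q_j}{X^2}\sum_{m,n}w\Big(\frac mX,\frac{Q_jn}X\Big)
 f_1(m-Q_jn)f_2(m+Q_jn)\overline{f_3(m)f_4(n)}.
\]
We abbreviate $\Lambda_j(F,F,F,F)$ to $\Lambda_j(F)$.

\subsection{Local functions}

An \emph{index} is a pair $\iota=(\psi,r)$, where $\psi$ is a primitive character and $r\ge1$ is coprime to $W$. Its modulus is $q_\iota=r\lcm(q_\psi,W)$. For $p^\ell\,\|\,q_\iota$ with $\ell\ge1$, regard the $p$-component $\psi_p$ of $\psi$ as a Dirichlet character modulo $p^\ell$, and set
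\[
 G_{\iota,p}(n)=
 \begin{cases}
 (1-1/p)^{-1/2}\,\psi_p(n),&p\mid W,\\[3pt]
 \displaystyle\varphi(p^\ell)^{-1/2}\sum_{a\bmod p^\ell}\overline{\psi_p(a)}\,e(an/p^\ell),&p\nmid W.
 \end{cases}
\]
In the second case $G_{\iota,p}$ has mean zero and mean square one. Put $G_{\iota,p}=1$ for $p\nmid q_\iota$, and let $G_\iota=\prod_pG_{\iota,p}$.

\begin{lemma}\label{lem:G}
If $\iota=(\psi,r)$ has modulus $q$, then $G_\iota(un)=\psi(u)G_\iota(n)$ for $\gcd(u,q)=1$, and
\begin{equation}\label{eq:Gbound}
 |G_\iota(n)|\le(q/\varphi(q))^{1/2}\,r^{-1/2}\gcd(n,r).
\end{equation}
For every multiple $q$ of $W$, every $n$, and every $n'$ coprime to $W$,
\begin{equation}\label{eq:Gidentity}
 \sum_{\substack{\xi\in\Q/\Z\\\lcm(\den\xi,W)=q}}e(\xi(n-n'))
 =\sum_{\iota:\,q_\iota=q}G_\iota(n)\overline{G_\iota(n')}.
\end{equation}
\end{lemma}

\begin{proof}
All three assertions can be checked one prime at a time. The first follows by substituting $a\mapsto au^{-1}$. For the second, let $p\nmid W$, and let $\psi_p$ have conductor $p^h$. If $h=0$, the sum defining $G_{\iota,p}$ is a Ramanujan sum, of modulus at most $\gcd(n,p^\ell)$. If $h\ge1$, it vanishes unless $p^{\ell-h}\mid n$. It then equals $p^{\ell-h}$ times a Gauss sum of modulus at most $p^{h/2}$. Since $v_p(r)=\ell-h$, this proves \eqref{eq:Gbound}.

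The indices of modulus $q$ correspond to the characters modulo $q$ whose $p$-component is primitive whenever $p\mid W$ and $p^2\mid q$. The factor at $p^\ell\,\|\,q$ on the left of \eqref{eq:Gidentity} is
\[
 p^\ell\ind_{p^\ell\mid n-n'}-p^{\ell-1}\ind_{p^{\ell-1}\mid n-n'},
\]
except that the second term is absent when $p\mid W$ and $\ell=1$. Orthogonality of characters gives the same factor on the right. For $p\mid W$, this uses $p\nmid n'$.
\end{proof}

\subsection{Local factors}

Fix $j$ and write $Q=Q_j$. For indices $\iota_i=(\psi_i,r_i)$, $1\le i\le4$, let
\[
 \mathfrak S(\vec\iota)=\E_{m,n}\,G_{\iota_1}(m-Qn)G_{\iota_2}(m+Qn)\overline{G_{\iota_3}(m)G_{\iota_4}(n)},
\]
where $m,n$ run over a common period. Summing over all $r_i$ coprime to $W$, put
\[
 \Sigma(\psi_1,\ldots,\psi_4)=\sum_{r_1,\ldots,r_4}\frac{|\mathfrak S(\vec\iota)|}{(r_1r_2r_3r_4)^{0.49}}.
\]

\begin{lemma}\label{lem:local}
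If all four indices are $(1,1)$, then $\mathfrak S(\vec\iota)=1$. For primitive characters of conductor at most $A^{29}$,
\[
 \Sigma(\psi_1,\ldots,\psi_4)\le\exp(k^{0.6}),\qquad
 \Sigma(\psi,\psi,\psi,\psi)=\ind_{\psi=1}+O(T^{-1.4}).
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\mathfrak S=\prod_p\mathfrak S_p$, where $\mathfrak S_p$ is formed from the functions $G_{\iota_i,p}$. Accordingly $\Sigma=\prod_p\Sigma_p$. Here $\Sigma_p=|\mathfrak S_p|$ for $p\mid W$, and otherwise $\Sigma_p$ is a sum over the four valuations $v_p(r_i)$.

\step1{Treat arbitrary characters}
Let $p\mid W$. Then $p\mid Q$, so all four forms are units modulo $p$ exactly when $m$ and $n$ are. This has probability $(1-1/p)^2$. Thus $|\mathfrak S_p|\le1$, and $\mathfrak S_p=1$ if all four components are principal. The first assertion follows.

Let $p\nmid W$. Then $p\nmid2Q$, so any two of the forms are independent and uniform modulo powers of $p$. Cauchy--Schwarz gives $|\mathfrak S_p|\le1$, and therefore $\Sigma_p\le1+O(p^{-0.49})$. Suppose also that $p$ divides none of the conductors. Then $\mathfrak S_p=1$ if $p$ divides no $r_i$, and $\mathfrak S_p=0$ if it divides exactly one or two of them. Hence $\Sigma_p=1+O(p^{-1.47})$. Since $p>T^3$, these primes together contribute a factor $1+O(T^{-1.4})$.

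Only $O(k\log T)$ primes divide a conductor. They contribute at most $\exp(O((k\log T)^{0.51}))$. This proves the general bound, and also the formula for $\psi=1$.

\step2{Treat four equal characters}
Let $\psi\ne1$ and $p^\ell\,\|\,q_\psi$ with $\ell\ge1$. Suppose that $p$ divides no $r_i$. Then all four functions $G_{\iota_i,p}$ equal $(1-1/p)^{-1/2}\psi_p$ times the same unimodular constant. Substituting $s=m/n$ gives
\[
 \mathfrak S_p=\E_{s\in(\Z/p^\ell\Z)^\times}\,\psi_p(s-Q^2/s).
\]
If $p\mid W$, then $s\mapsto s-Q^2/s$ permutes the units, because its difference quotient $1+Q^2/(ss')$ is a unit. So $\mathfrak S_p=0$ and $\Sigma=0$.

If $p\nmid W$, then $|\mathfrak S_p|=|\E_s\psi_p(s-1/s)|$, and we argue as in \cite[Lemma~4.2]{Xiao}. For $\ell=1$, let $d>1$ be the order of $\psi_p$. The polynomial $s^{d-1}(s^2-1)$ has three distinct roots and is not a $d$th power. Weil's bound \cite[Theorem~5.41]{LN} therefore gives $|\mathfrak S_p|\le2\sqrt p/(p-1)$. For $\ell\ge2$, replacing $s$ by $s(1+p^{\ell-1}b)$ adds $p^{\ell-1}b(s+1/s)$ to $s-1/s$. Since $\psi_p$ is primitive, the average over $b$ vanishes unless $p\mid s^2+1$. Thus $|\mathfrak S_p|\le2/(p-1)$.

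In both cases $\Sigma_p\ll p^{-0.49}\le T^{-1.47}$, which is less than one for large $T$. There is at least one prime $p\mid q_\psi$, so $\Sigma\ll T^{-1.4}$.
\end{proof}

\section{Concentration at one character}\label{sec:conc}

\subsection{Large means over primes}

Fix $g\in\M$. For primitive $\psi$ with $q_\psi\le A^{29}$ and real $t$, put
\begin{gather*}
 s(\psi,t)=\E\,g(\bp)\overline{\psi(\bp)}\bp^{-it},\\
 M(\psi,t)=\widetilde\kappa(t)\min\big(1,|s(\psi,t)|+y^{-1/2}\big)^{k/2},\qquad
 I_\psi=\int_\R M(\psi,t)\,dt.
\end{gather*}

\begin{lemma}\label{lem:conc}
There are a character $\psi_0$ in this range and $t_0\in\R$ such that
\[
 I_{\psi_0}\ll k^{-1/2},\qquad\sum_{\psi\ne\psi_0}I_\psi\ll e^{-ck},\qquad
 \int_\R M(\psi_0,t)\min(1,|t-t_0|)\,dt\ll k^{-1}.
\]
For $g=1$ we may take $(\psi_0,t_0)=(1,0)$.
\end{lemma}

\begin{proof}
Let $(\psi_0,t_0)$ maximize $|s(\psi,t)|$ subject to $|t|\le Y$. For $g=1$, the pair $(1,0)$ is a maximizer.

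\step1{Discard small means}
There are at most $A^{58}$ characters. Since $\widetilde\kappa(t)\le4U^2/t^2$, the range $|t|>Y$ contributes $O(A^{58}U^2/Y)$ to $\sum_\psi I_\psi$. Since $\int\widetilde\kappa=2\pi U$, the pairs with $|s(\psi,t)|\le y^{-1/40}$ contribute
\[
 \ll A^{58}U(2y^{-1/40})^{k/2}=A^{112-125+o(1)}.
\]
Both quantities are $O(e^{-k})$. Call the remaining pairs large.

\step2{Bound the measure of the large pairs}
In $L^2(\nu)$, the vector $g$ has norm one. Bounding the top eigenvalue of a Gram matrix by its largest row sum gives the Hal\'asz--Montgomery inequality (see \cite[Chapter~1]{Montgomery})
\begin{equation}\label{eq:HM}
 \sum_{i\le J}|\langle g,v_i\rangle|^2\le\max_{i\le J}\sum_{i'\le J}|\langle v_i,v_{i'}\rangle|.
\end{equation}
We apply it to vectors of the form $\psi(p)p^{it}$. Choose a maximal family of $J$ large pairs in which any two have different characters or have values of $t$ at least $y$ apart. By \eqref{eq:orth} and \eqref{eq:HM},
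\[
 Jy^{-1/20}\le1+O(Jy^{-1/15}),
\]
so $J\le2y^{1/20}$. By maximality, the large pairs have total measure at most $2yJ\le y^2$.

\step3{Compare with the maximizer}
Apply \eqref{eq:HM} to the two pairs $(\psi_0,t_0)$ and $(\psi,t)$, where $|t|\le Y$. This gives
\[
 2|s(\psi,t)|^2\le1+\ind_{\psi=\psi_0}\,\mathcal E(t-t_0)+O(y^{-1/15}).
\]
Since $ky^{-1/15}\le1$, we obtain $M(\psi_0,t)\ll e^{-ck(t-t_0)^2}$ for large pairs $(\psi_0,t)$ with $|t-t_0|\le1$. For all other large pairs, $M(\psi,t)\ll e^{-ck}$. The latter contribute $O(y^2e^{-ck})$ in total, and $\log y=o(k)$. Integrating the Gaussian bound completes the proof.
\end{proof}

\subsection{The major arc model}

Our model is a truncated expansion in Ramanujan sums, of the kind used for the primes by Heath-Brown \cite{HB}. For $a$ coprime to $W$, set
\[
 \Xi_a=\{\xi\in\Q/\Z:\den(Wa\xi)\le D\},\qquad\mathcal K_a(n)=\sum_{\xi\in\Xi_a}e(\xi n).
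\]
Define
\[
 \beta^\sharp(b)=\E\,g(\bb)\mathcal K_1(b-\bb)\kappa(\log(b/\bb)),\qquad F^\sharp=\alpha*\beta^\sharp.
\]
These functions are supported in $[2B]$ and $[2Y]$, respectively. For an index $\iota$ of modulus $q$ and real $x>0$, put
\begin{equation}\label{eq:C}
 C_\iota(x)=\E\,g(\bn)\overline{G_\iota(\bn)}\,\ind_{q\le DW\gcd(q,\ba)}\,\kappa(\log(x/\bn)).
\end{equation}
This vanishes unless $q\le DWA\le A^{29}$.

\begin{lemma}\label{lem:model}
Put $\varepsilon=10^{-5}$. For $n\ge1$ and $x>0$ we have
\begin{equation}\label{eq:expansion}
 F^\sharp(n)=\sum_{q_\iota\le A^{29}}C_\iota(n)G_\iota(n),\qquad
 |C_{(\psi,r)}(x)|\ll(\log T)^{1/2}\,r^{-1/2+\varepsilon}I_\psi.
\end{equation}
Moreover, $|\beta^\sharp|\le K^{k_1}$ and $|F^\sharp|\le A^{1/100+o(1)}$.
\end{lemma}

\begin{proof}
\leavevmode
\step1{Expand the model}
The set $\Xi_a$ is the preimage of $\Xi_1$ under multiplication by $a$. Hence $\mathcal K_a(n)$ equals $a\mathcal K_1(n/a)$ if $a\mid n$, and is zero otherwise. It follows that
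\[
 F^\sharp(n)=\E\,g(\bn)\mathcal K_\ba(n-\bn)\kappa(\log(n/\bn)).
\]
If $q=\lcm(\den\xi,W)$, then $\den(Wa\xi)=q/(W\gcd(q,a))$. Since $\bn$ is coprime to $W$, the expansion follows from \eqref{eq:Gidentity}.

\step2{Separate the primes dividing the modulus}
Let $\iota=(\psi,r)$ have modulus $q\le A^{29}$. Then $q$ has at most $30k_0$ prime factors in $\mathcal P$, counted with multiplicity. Put
\[
 \varpi=\Pp(\bp\mid q),\qquad s'=\E\,\ind_{\bp\nmid q}\,g(\bp)\overline{\psi(\bp)}\bp^{-it}.
\]
We have $2\varpi\le y^{-1/2}$, so $|s'|+\varpi\le\min(1,|s(\psi,t)|+y^{-1/2})$. Fourier inversion gives
\[
 C_\iota(x)=\frac1{2\pi}\int_\R\widetilde\kappa(t)x^{it}Z(t)\,dt,\qquad
 Z(t)=\E\,g(\bn)\bn^{-it}\overline{G_\iota(\bn)}\,\ind_{q\le DW\gcd(q,\ba)}.
\]
Split this expectation according to the set $S=\{i:\bp_i\mid q\}$ and the values $\ell_i$ of $\bp_i$ for $i\in S$. These data determine the indicator. By Lemma~\ref{lem:G}, each position outside $S$ contributes a factor $s'$. Writing $n_S=\prod_{i\in S}\ell_i$, we obtain
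\[
 |Z(t)|\ll\Big(\frac{\log T}r\Big)^{1/2}\sum_{S,(\ell_i)}|s'|^{k-|S|}\gcd(n_S,r)\prod_{i\in S}\nu(\ell_i).
\]
Bound the greatest common divisor by $\sum_dd\,\ind_{d\mid n_S}$, where $d$ runs over the divisors of $r$ composed of primes in $\mathcal P$. For a given $d$, there are at most $k^{\Omega(d)}$ ways to assign its prime factors to distinct positions. Together with the factor $d$, those positions contribute at most $(3\log y)^{\Omega(d)}$. Each remaining position contributes $|s'|+\varpi$. Since $\Omega(d)\le30k_0$, the sum over $S$ and $(\ell_i)$ is at most
\[
 \sum_dK^{\Omega(d)}(|s'|+\varpi)^{k-\Omega(d)}\le r^\varepsilon(|s'|+\varpi)^{k/2}.
\]
Here we used $1+K\le(y/2)^\varepsilon$. This proves the bound in \eqref{eq:expansion}.

\step3{Bound the model pointwise}
Steps 1 and 2 apply equally to $\beta^\sharp$, with $\ba$ replaced by $1$ and $\bn$ by $\bb$. The coefficient bound is unchanged, because $k_1-30k_0\ge k/2$. By \eqref{eq:Gbound} and Lemma~\ref{lem:conc}, for $b\le2B$,
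\[
 |\beta^\sharp(b)|\ll\log T\sum_\psi I_\psi\sum_{r\le A^{29}}r^{-1+\varepsilon}\gcd(b,r)
 \le\tau(b)A^{29\varepsilon+o(1)}.
\]
As $K^{k_1}\ge A^{0.009}$, this gives $|\beta^\sharp|\le K^{k_1}$. Then $|F^\sharp(n)|\le\tau(n)K^k$, and \eqref{eq:sizes} completes the proof.
\end{proof}

\section{The four-form average}\label{sec:average}

\subsection{Passage to the model}

\begin{lemma}\label{lem:linear}
We have $\|\widehat\beta-\widehat{\beta^\sharp}\|_\infty\ll K^{k_1}BA^{-13}$.
\end{lemma}

\begin{proof}
Call $\theta\in\T$ minor if its distance from $\Xi_1$ exceeds $D/B$.

\step1{Estimate $\widehat\beta$ at minor points}
Let $\theta$ be minor. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le B/D$ and $|\theta-a/q|\le D/(qB)$. Since $\Xi_1$ contains every fraction with denominator at most $D$, we have $q>D$.

Splitting the primes of $\bb$ into two equal groups gives $\beta=\beta_1*\beta_1$, where $\beta_1$ is supported in $[B^{1/2}]$ and $|\beta_1|\le K^{k_1/2}$. By Cauchy--Schwarz and summation of a geometric series,
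\[
 K^{-2k_1}|\widehat\beta(\theta)|^2
 \ll B\sum_{|d|\le B^{1/2}}\min\big(B^{1/2},\|d\theta\|^{-1}\big)
 \ll B\Big(\frac{B^{1/2}}q+1\Big)(B^{1/2}+q\log q).
\]
The right side is $O(B^2D^{-1}\log B)$. Hence $|\widehat\beta(\theta)|\ll K^{k_1}BA^{-13}$.

\step2{Compute the transform of the model}
For every $\theta$,
\[
 \widehat{\beta^\sharp}(\theta)=\sum_{\xi\in\Xi_1}\E\,g(\bb)e(-\xi\bb)\sum_b\kappa(\log(b/\bb))e(-\zeta b),
\]
where $\zeta\in[-\frac12,\frac12]$ represents $\theta-\xi$. The function $\kappa$ has total variation $2U$. If $|\zeta|>B^{-1/2}$, partial summation bounds the inner sum by $O(UB^{1/2})$. If $|\zeta|\le B^{-1/2}$, comparison with an integral shows that it equals
\[
 \bb\int_\R\kappa(u)e^u\,e(-\zeta\bb e^u)\,du+O(UB^{1/2}).
\]
The set $\Xi_1$ has at most $WD^2$ points, and they are at least $(WD)^{-2}>10B^{-1/2}$ apart. So the errors sum to $O(B/D)$, and at most one $\xi$ has $|\zeta|\le B^{-1/2}$.

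If there is no such $\xi$, then $\theta$ is minor and $\widehat{\beta^\sharp}(\theta)\ll B/D$, which suffices. Otherwise,
\[
 \widehat{\beta^\sharp}(\theta)=\int_\R\kappa(u)e^u\,\widehat\beta(\xi+\zeta e^u)\,du+O(B/D).
\]
If $|\zeta|>2D/B$, then $\theta$ and all points $\xi+\zeta e^u$ with $|u|\le1/U$ are minor, and Step 1 applies. Suppose that $|\zeta|\le2D/B$. Since $\sum_b|\beta(b)|=\E\,\bb\le B$, the function $\widehat\beta$ is bounded by $B$ and has Lipschitz constant $O(B^2)$. The integral is therefore $\widehat\beta(\theta)+O(BD/U)$, and $BD/U=B/D$.
\end{proof}

\begin{proposition}\label{prop:replace}
For $g\in\M$ and $1\le j\le T$, we have $\Lambda_j(F_g)=\Lambda_j(F^\sharp)+O(A^{-1/50})$.
\end{proposition}

\begin{proof}
The difference is a sum of four averages. In each, one entry is $\alpha*(\beta-\beta^\sharp)$. The other three entries are $F_g$ or $F^\sharp$, so they are supported in $[2Y]$ and bounded by $A^{1/100+o(1)}$.

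Put $n'=Q_jn$. According to the position of the distinguished entry, change variables to $(x,u)$ as follows.
\[
 \begin{array}{c|c|ccc}
 \text{position}&u&x-u&x&x+u\\\hline
 1&m-n'&2n'&m+n'&2m\\
 2&m+n'&-2n'&m-n'&2m\\
 3&m&-(m-n')&n'&m+n'\\
 4&n'&m-n'&m&m+n'
 \end{array}
\]
The other three entries become functions of $x-u$, $x$ and $x+u$, each supported on at most $2Y$ points. Their product vanishes unless $(x,u)$ comes from an integer pair $(m,n)$. Write $w$ as the integral of its Fourier transform, which is integrable. Each resulting linear phase in $(x,u)$ can be absorbed into the functions of $x$ and $x+u$.

In the first three positions $u=ab$, and the sum has the shape in Lemma~\ref{lem:four}. In the fourth $u=Q_jab$, and we reach that shape by splitting $x$ into its $Q_j$ residue classes. Apply the lemma to $(\beta-\beta^\sharp)/(2K^{k_1})$ or its conjugate, with $2B$ in place of $B$ and with $L=2Y$. This function is bounded by one, by \eqref{eq:sup} and Lemma~\ref{lem:model}. Lemma~\ref{lem:linear} allows $\eta\ll A^{-13}$. By \eqref{eq:sizes}, each average is
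\[
 \ll\frac{Q_j^2}{X^2}\,K^kA^{3/100+o(1)}\,ABY\,A^{-1/16}\le A^{4/100-1/16+o(1)}\ll A^{-1/50}.\qedhere
\]
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:asymp}
For every $g\in\M$ there are real numbers $t_g$ and $0\le\rho_g\ll1$ such that
\[
 \Lambda_j(F_g)=\Big(\frac W{k\varphi(W)}\Big)^2\Big\{\rho_g(2Q_j)^{it_g}+O(1/T)\Big\}
 \qquad(1\le j\le T).
\]
For $g=1$ we may take $t_1=0$ and $\rho_1\gg1$.
\end{theorem}

\begin{proof}
Write $Q=Q_j$, and take $\psi_0,t_0$ from Lemma~\ref{lem:conc}. Errors of size $O(k^{-2}/T)$ are acceptable. By Proposition~\ref{prop:replace}, it suffices to evaluate $\Lambda_j(F^\sharp)$.

\step1{Separate the real and periodic variables}
Insert the expansion \eqref{eq:expansion}. For a quadruple of indices, put
\[
 H_{\vec\iota}(u,v)=w(u,v)\,C_{\iota_1}(X(u-v))\,C_{\iota_2}(X(u+v))\,
 \overline{C_{\iota_3}(Xu)\,C_{\iota_4}(Xv/Q)}.
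\]
By \eqref{eq:Gbound}, $|G_\iota|\le A^{15}$. So by \eqref{eq:C}, $C_\iota(x)$ is bounded by $A^{15}U$, and it has Lipschitz constant $A^{15}U^2$ as a function of $\log x$. Hence $H_{\vec\iota}$ has Lipschitz constant $O(A^{330})$.

The product of the four periodic factors is bounded by $A^{60}$ and has period at most $A^{116}$. On each residue class for that period, the sum of $H_{\vec\iota}(m/X,Qn/X)$ is a Riemann sum of mesh at most $A^{116}Q/X$. There are at most $A^{232}$ quadruples. Therefore
\[
 \Lambda_j(F^\sharp)=\sum_{\vec\iota}\mathfrak S(\vec\iota)\iint H_{\vec\iota}+O(A^{738}Q/X).
\]
The error is negligible, because $X\ge A^{10^4-o(1)}$.

\step2{Discard all but one quadruple}
By \eqref{eq:expansion},
\[
 \Big|\iint H_{\vec\iota}\Big|\ll(\log T)^2\prod_{i=1}^4r_i^{-0.49}I_{\psi_i}.
\]
Consider the quadruples other than the one whose indices are all $(1,1)$. Separate those in which every $\psi_i$ equals $\psi_0$ from the rest. Lemmas~\ref{lem:local} and~\ref{lem:conc} bound the total contribution by
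\[
 \ll(\log T)^2\big(k^{-2}T^{-1.4}+e^{-ck}\exp(k^{0.6})\big)\ll k^{-2}/T.
\]
For the remaining quadruple, $\mathfrak S=1$ and $C_{(1,1)}=(W/\varphi(W))^{1/2}P_g$. Its contribution is $(W/\varphi(W))^2$ times
\begin{equation}\label{eq:mainterm}
 \iint w(u,v)\,P_g(X(u-v))\,P_g(X(u+v))\,\overline{P_g(Xu)\,P_g(Xv/Q)}\,du\,dv.
\end{equation}

\step3{Evaluate the main term}
By independence,
\[
 P_g(x)=\frac1{2\pi}\int_\R\widetilde\kappa(t)\,s(1,t)^kx^{it}\,dt.
\]
If $\psi_0\ne1$, then $|P_g|\le I_1\ll e^{-ck}$, and we take $\rho_g=t_g=0$.

Suppose that $\psi_0=1$, and put $\gamma=k^{1/2}X^{-it_0}P_g(X)$. This number does not depend on $j$, and $|\gamma|\ll1$. Every argument $x$ of $P_g$ in \eqref{eq:mainterm} has $|\log(x/X)|\ll T^4$. For such $x$,
\[
 |(x/X)^{i(t-t_0)}-1|\ll T^4\min(1,|t-t_0|).
\]
Since $T^4/k=k^{-1/2}/T$, the last estimate of Lemma~\ref{lem:conc} gives
\[
 P_g(x)=k^{-1/2}x^{it_0}\big(\gamma+O(1/T)\big).
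\]
The four factors $x^{\pm it_0}$ in \eqref{eq:mainterm} multiply to $(2QR(u,v))^{it_0}$. So \eqref{eq:mainterm} equals
\[
 k^{-2}\big\{|\gamma|^4\omega(t_0)(2Q)^{it_0}+O(1/T)\big\}.
\]
Take $t_g=t_0$ and $\rho_g=|\gamma|^4\omega(t_0)$, which is nonnegative by \eqref{eq:omega}. For $g=1$ we have $t_0=0$ and $\omega(0)=1$, and \eqref{eq:X} gives $\gamma\ge1/6$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Construction of the measure}

\begin{proposition}\label{prop:measure}
For every sufficiently large multiple $T$ of $10$, there is a finitely supported probability measure on Pythagorean ratios that satisfies \eqref{eq:goal} with $\delta\ll1/T$. Every ratio $r$ in its support is composed of primes at most $T^{10^7}$ and has $\sum_p|v_p(r)|\le5T^{10}$.
\end{proposition}

\begin{proof}
Put $\lambda_j=2(T+1-j)/(T(T+1))$ for $1\le j\le T$. These weights sum to one, and for $|z|=1$,
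\begin{equation}\label{eq:fejer}
 \Re\sum_{j=1}^T\lambda_jz^j=\frac{|1+z+\cdots+z^T|^2}{T(T+1)}-\frac1T\ge-\frac1T.
\end{equation}
For each triple $(j,m,n)$, place the nonnegative mass
\[
 \lambda_j\Big(\frac{k\varphi(W)}W\Big)^2\frac{Q_j}{X^2}\,w\Big(\frac mX,\frac{Q_jn}X\Big)
 F_1(m-Q_jn)F_1(m+Q_jn)F_1(m)F_1(n)
\]
at the Pythagorean ratio $R(m,Q_jn)$. Call the resulting measure $\mu_0$. Its ratios involve only primes at most $y$. Each has at most $4k+T(T^3+1)\le5k$ prime factors, counted with multiplicity.

For $g\in\M$,
\[
 g(R(m,Q_jn))=\overline{g(2Q_j)}\,g(m-Q_jn)g(m+Q_jn)\overline{g(m)g(n)}.
\]
Recall that $2Q_j=(2W)^j$, and put $z=\overline{g(2W)}(2W)^{it_g}$. Theorem~\ref{thm:asymp} gives
\[
 \sum_r\mu_0(r)g(r)=\rho_g\sum_{j=1}^T\lambda_jz^j+O(1/T).
\]
Since $0\le\rho_g\ll1$, inequality \eqref{eq:fejer} shows that the real part is at least $-O(1/T)$. Taking $g=1$ shows that $\mu_0$ has total mass $\rho_1+O(1/T)\gg1$. Dividing by this mass gives the required measure.
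\end{proof}

\subsection{The density bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\leavevmode
\step1{Prove the upper bound}
We may assume that $\min(N,E)$ is large. Let $T$ be the largest multiple of $10$ with $T^{10^7}\le\min(N,E)$. Since $p_N\ge N$, the measure of Proposition~\ref{prop:measure} satisfies the hypotheses of Proposition~\ref{prop:transfer} with $H=5T^{10}$. Hence
\[
 \frac{f(N,E)}{E^N}\ll\frac1T+\Big(\frac{T^{10}}E\Big)^{1/2}\ll\min(N,E)^{-10^{-7}}.
\]

\step2{Prove the lower bound}
A sum of two odd squares is $2$ modulo $4$. So the odd elements of $\Phi_{N,E}$ form an admissible set, of density $1/E$.

For the other term we use the congruence construction of \cite{XiaoLower}. The gain comes from the choice of the modulus, which follows Montgomery's argument for large least nonresidues \cite[Chapter~13]{Montgomery}. Put $x=p_N$ and $H=\frac1{20}\log x\log\log x$. For large $N$ we have $2^{\pi(H)}\le x^{1/20}$. Consider
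\[
 \sum_{\substack{x<q\le2x\\q\ \mathrm{prime}}}\log q\,
 \Big(1+\Big(\frac{-1}q\Big)\Big)\Big(1-\Big(\frac2q\Big)\Big)\prod_{2<p\le H}\Big(1+\Big(\frac qp\Big)\Big).
\]
Expanding the product gives $2^{\pi(H)+1}$ characters of modulus $e^{O(H)}$, exactly one of which is principal. By Lemma~\ref{lem:primes}, the sum is $x+O(x^{0.98}H)$, which is positive. So there is a prime $q\in(x,2x]$ with $q\equiv5\pmod8$ and $(q/p)=1$ for all odd primes $p\le H$. By quadratic reciprocity, every odd positive integer up to $H$ is a residue modulo $q$, while $2$ is not.

Let $S$ be the set of square roots modulo $q$ of the integers $u\in[H]$ with $u\equiv1\pmod4$. Then $|S|\gg H$. The sum of two such integers is twice an odd integer at most $H$, so it is a nonresidue. For each unit $a$ modulo $q$, the elements of $\Phi_{N,E}$ whose residues lie in $aS$ therefore form an admissible set. No element of the box is divisible by $q$. Averaging over $a$ gives
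\[
 \frac{f(N,E)}{E^N}\ge\frac{|S|}{q-1}\gg\frac Hx\gg\frac{\log\log N}N.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} A.~Balog, A.~Granville and K.~Soundararajan, \emph{Multiplicative functions in arithmetic progressions}, Ann. Math. Qu\'e. \textbf{37} (2013), 3--30.

\bibitem{Davenport} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{FH} N.~Frantzikinakis and B.~Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. \textbf{30} (2017), 67--157.

\bibitem{FKM} N.~Frantzikinakis, O.~Klurman and J.~Moreira, \emph{Partition regularity of Pythagorean pairs}, Forum Math. Pi \textbf{13} (2025), e5.

\bibitem{Gowers} W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

\bibitem{Harper} A.~J. Harper, \emph{Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers}, Compos. Math. \textbf{152} (2016), 1121--1158.

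\bibitem{HB} D.~R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{HKM} M.~J.~H. Heule, O.~Kullmann and V.~W. Marek, \emph{Solving and verifying the Boolean Pythagorean triples problem via cube-and-conquer}, SAT 2016, Lecture Notes in Comput. Sci. 9710, Springer, 228--245.

\bibitem{KMF} T.~Kamae and M.~Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978), 335--342.

\bibitem{LS} J.~C. Lagarias and K.~Soundararajan, \emph{Counting smooth solutions to the equation $A+B=C$}, Proc. Lond. Math. Soc. \textbf{104} (2012), 770--798.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Liu} B.~Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem{Manners} F.~Manners, \emph{Good bounds in certain systems of true complexity one}, Discrete Anal. 2018, Paper No.~21.

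\bibitem{MW} L.~Matthiesen and M.~Wang, \emph{Smooth numbers are orthogonal to nilsequences}, arXiv:2211.16892.

\bibitem{Montgomery} H.~L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{OAI1} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{The quasi-Riemann hypothesis (alternate $11/12$ proof)}, preprint, 5 October 2026, \url{https://github.com/openai/math}.

\bibitem{PP} S.~Peluse and S.~Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, arXiv:1903.02592.

\bibitem{Xiao} R.~Xiao, \emph{Pythagorean pairs in boxes of prime powers}, arXiv:2610.11965.

\bibitem{XiaoLower} R.~Xiao, \emph{Quantitative lower bound for Pythagorean pairs in boxes of prime powers}, arXiv:2610.20311.

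\end{thebibliography}
\end{document}
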